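\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Tate}{\widehat{H}}
\newcommand{\len}{\operatorname{lg}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
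\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Uniform bounds for the length of Tate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be an automorphism of prime order $\ell$ of a connected reductive group $G$ over a non-Archimedean local field $F$ of residue characteristic $p\neq\ell$, and let $H$ be the identity component of its fixed points. The Tate cohomology groups of a $\sigma$-stable irreducible $\ell$-modular representation of $G(F)$ have finite length over $H(F)$; this was conjectured by Treumann and Venkatesh and proved by Dhar and Nadimpalli. We show that the length is bounded by a constant which depends only on $G$ and $\sigma$. When $F$ has characteristic zero, there is no condition on $G$ or $p$. In positive characteristic we assume that $G$ is tamely ramified and that $p$ is prime to the order of its Weyl group. The same bound holds for invariant lattices in $\ell$-adic representations.
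\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a non-Archimedean local field of residue characteristic $p$, and let $G$ be a connected reductive group over $F$. Fix an $F$-automorphism $\sigma$ of $G$ whose order is a prime $\ell\neq p$. Put $\Gamma=\langle\sigma\rangle$, and write $H$ for the identity component of the group of fixed points, which is reductive. For an $\ell$-modular representation $\Pi$ of $G(F)\rtimes\Gamma$, the group $H(F)$ acts on the Tate cohomology groups $\Tate^i(\Gamma,\Pi)$, $i\in\{0,1\}$. Treumann and Venkatesh \cite[Conjecture 6.3]{TV} conjectured that, for irreducible $\Pi$, these representations have finite length, and that their constituents are related to $\Pi$ by Langlands functoriality.

Dhar and Nadimpalli proved the finiteness, first for Galois automorphisms \cite[Theorem 3.4.1]{DNa} and then for every $\sigma$ \cite[Theorem 1.1]{DNb}. Feng \cite{Feng} proved the functoriality for Fargues--Scholze parameters. Cotner and Feng \cite{Cot,CF} obtain lower bounds on Tate cohomology and use them to study the parameters of Yu's supercuspidal representations. The finiteness proofs go through finite generation and the noetherianity theorem of \cite{DHKM}, and they give no upper bound for the length. In particular, they allow it to grow with the depth of $\Pi$.

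In this article we show that it does not grow. We say that $G$ is \emph{tame} if it splits over a tamely ramified extension of $F$ and $p$ does not divide the order of its absolute Weyl group. The principal result is the following, where $\len$ denotes length.

\begin{theorem}\label{main}
Assume that $F$ has characteristic zero, or that $G$ is tame. There is a constant $C=C(G,\sigma)$ with the following properties, for $i\in\{0,1\}$.
\begin{enumerate}
\item For every finite length $\ell$-modular representation $\Pi$ of $G(F)\rtimes\Gamma$,
$$\len_{H(F)}\Tate^i(\Gamma,\Pi)\leq C\,\len_{G(F)}\Pi.$$
\item For every $G(F)\rtimes\Gamma$-stable lattice $\mathcal L$ in a finite length representation $\Pi$ over the maximal unramified extension $\mathcal K$ of $\mathbb Q_\ell$,
$$\len_{H(F)}\Tate^i(\Gamma,\mathcal L)\leq C\,\len_{G(F)}(\Pi\otimes_{\mathcal K}\Ql).$$
\end{enumerate}
\end{theorem}

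The theorem covers all groups over $p$-adic fields, which is the setting of \cite{TV}, and its proof does not use the earlier finiteness theorems. We count constituents by means of characters of pro-$p$ subgroups. A \emph{pair} is a compact open pro-$p$ subgroup $J$ together with a smooth character $\theta$ of $J$. For $\tau=(J,\theta)$, we write $\Pi^\tau$ for the subspace on which $J$ acts by $\theta$.

\begin{theorem}\label{pairs}
Assume that $F$ has characteristic zero, or that $G$ is tame. There are a set $\cP$ of pairs in $G(F)$ and a constant $C$ such that
$$1\leq\sum_{\tau\in\cP}\dim\Pi^\tau\leq C$$
for every irreducible $\ell$-modular representation $\Pi$ of $G(F)$. The upper bound also holds for irreducible representations over $\Ql$.
\end{theorem}

The set $\cP$ is explicit. Each pair constructed for $H$ is obtained by taking fixed points in a pair of the same shape for $G$, and Theorem \ref{main} then follows from the Glauberman type lemma of Section \ref{sec_tate}. Since $\dim\Pi^\tau$ is unchanged by reduction mod $\ell$, Theorem \ref{pairs} also gives the next result.

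\begin{corollary}
Under the same assumption, the lengths of the mod-$\ell$ reductions of the irreducible integral $\Ql$-representations of $G(F)$ are bounded.
\end{corollary}

Section \ref{sec_zero} treats characteristic zero. For general $G$ and small $p$ no classification of cuspidal representations is available. We can do without one, because we may lose a bounded index at each step. The pairs are attached to elements of finitely many Cartan subalgebras, and they are modelled on the groups $K_+$ of Yu \cite{Yu}. The lower bound comes from Howe's Kirillov theory \cite{Howe} and a semisimple descent in the manner of Harish-Chandra. The upper bound adapts Bernstein's proof of uniform admissibility \cite{Ber} to an infinite family of pairs. In Section \ref{sec_tame} we treat tame groups in positive characteristic, using results of Yu, Kaletha and Fintzen.

We do not obtain the uniform bound for all non-tame groups in positive characteristic, and the constant in Theorem \ref{main} is not explicit. For cyclic base change of $\GL_n$, a short argument in Section \ref{sec_gln} gives $C=n^n$ in part (1) over every $F$.

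\subsection*{Notations}
\begin{enumerate}
\item We write $\fo_F$ for the ring of integers of $F$, $\varpi$ for a uniformiser, and $q$ for the order of the residue field. The absolute value is extended to an algebraic closure $\overline F$. Gothic letters denote the $F$-points of Lie algebras.
\item The ring of integers of $\mathcal K$ is $\Lambda$. All representations are smooth, and $\ell$-modular means over $\Fl$. We identify the $p$-power roots of unity in $\Lambda$, $\Fl$ and $\mathbb C$; characters of pro-$p$ groups take their values there. A lattice $\mathcal L$ is required to have finitely generated invariants under each compact open subgroup.
\item A twisted Levi subgroup of $G$ is the centraliser of an $F$-torus. For a cocharacter $\lambda$ of $G$ over $F$, let $U_\lambda$ be the unipotent subgroup corresponding to the positive weights of $\lambda$. For $J\subset G(F)$ we put $J^\pm_\lambda=J\cap U_{\pm\lambda}(F)$ and $J^0_\lambda=J\cap Z_G(\lambda)(F)$.
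\end{enumerate}

\section{Tate cohomology and characters of pro-\texorpdfstring{$p$}{p} subgroups}\label{sec_tate}
In this section $F$ and $G$ are arbitrary. We reduce Theorem \ref{main} to the construction of suitable pairs, and we give a criterion for their multiplicities to be bounded.

\subsection{}
Let $V$ be a smooth $\Lambda[G(F)\rtimes\Gamma]$-module, and put ${\rm Nr}=1+\sigma+\dots+\sigma^{\ell-1}$. The groups
$$\Tate^0(V)=\ker(1-\sigma)/{\rm Nr}(V),\qquad \Tate^1(V)=\ker({\rm Nr})/(1-\sigma)V$$
are $\ell$-modular representations of $H(F)$.

For a pair $\tau=(J,\theta)$, averaging against $\theta^{-1}$ defines a projector $e_\tau$ onto $V^\tau$. Hence $V\mapsto V^\tau$ is exact. An element $g$ \emph{intertwines} $\tau$ with $\tau'=(J',\theta')$ if $\theta'(h)=\theta(g^{-1}hg)$ on $J'\cap gJg^{-1}$. If it does not, then $e_{\tau'}ge_\tau=0$. So two pairs which occur in the same irreducible representation are intertwined by some element.

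We call $\tau$ \emph{$\sigma$-stable} if $\sigma$ preserves $J$ and $\theta$, and the group $J^\sigma$ of fixed points lies in $H(F)$. Then $\tau_H=(J^\sigma,\theta|_{J^\sigma})$ is a pair in $H(F)$. The next lemma is the usual argument behind the Brauer homomorphism and the Glauberman correspondence; compare \cite{TV} and the treatment of Jacquet modules in \cite{DNa,DNb}.

\begin{lemma}\label{glauberman}
If $\tau$ is $\sigma$-stable, then $\Tate^i(V)^{\tau_H}\simeq\Tate^i(V^\tau)$.
\end{lemma}
\begin{proof}
The projector $e_\tau$ commutes with $\sigma$, so $\Tate^i(V^\tau)=e_\tau\Tate^i(V)$. It suffices to show that $e_\tau$ and $e_{\tau_H}$ agree on $\Tate^i(V)$. Let $v$ represent a class. Choose a $\sigma$-stable open normal subgroup $J'\subset\ker\theta$ of $J$ which fixes $v$, and put $Q=J/J'$. Since $J'$ is pro-$p$, the map $J^\sigma\to Q^\sigma$ is onto. Since $\Gamma$ acts freely on $Q\setminus Q^\sigma$, we have $|Q|\equiv|Q^\sigma|$ mod $\ell$, and
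$$\sum_{g\in Q}\theta(g)^{-1}g-\sum_{g\in Q^\sigma}\theta(g)^{-1}g=\sum_{j=0}^{\ell-1}\sigma^jf\sigma^{-j}$$
for an endomorphism $f$ of $V^{J'}$. If $\sigma v=v$, the right side sends $v$ to ${\rm Nr}(fv)$. If ${\rm Nr}(v)=0$, it sends $v$ to $f({\rm Nr}(v))=0$ modulo $(1-\sigma)V$.
\end{proof}

A set $\cP$ of pairs in $G(F)$ is \emph{exhaustive} if every irreducible $\ell$-modular representation $\Pi$ has $\Pi^\tau\neq0$ for some $\tau\in\cP$. It is \emph{bounded} by $C$ if $\sum_{\tau\in\cP}\dim\Pi^\tau\leq C$ for every irreducible $\Pi$ over $\Fl$ or $\Ql$. A finite union of bounded sets is bounded.

\begin{proposition}\label{reduction}
Let $\cP$ be a set of $\sigma$-stable pairs which is bounded by $C$. If $\{\tau_H:\tau\in\cP\}$ is exhaustive for $H$, then both conclusions of Theorem \ref{main} hold with this $C$.
\end{proposition}
\begin{proof}
Every non-zero subquotient of $\Tate^i(V)$ has an irreducible subquotient, and hence contains some $\tau_H$. By exactness and Lemma \ref{glauberman},
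$$\len_{H(F)}\Tate^i(V)\leq\sum_{\tau\in\cP}\dim\Tate^i(V)^{\tau_H}=\sum_{\tau\in\cP}\dim\Tate^i(V^\tau).$$
For $V=\Pi$ we have $\dim\Tate^i(V^\tau)\leq\dim\Pi^\tau$. The same holds for $V=\mathcal L$, since $\mathcal L^\tau$ is free of rank $\dim\Pi^\tau$ over the discrete valuation ring $\Lambda$. Finally, $\sum_\tau\dim\Pi^\tau$ is additive in exact sequences.
\end{proof}

\subsection{}
The following lemma appears in \cite{Ber}, where it is due to Kazhdan. We recall the proof, since we need it in characteristic $\ell$.

\begin{lemma}\label{kazhdan}
Let $k$ be algebraically closed. A commutative subalgebra $\mathcal A\subset M_m(k)$ generated by $r\geq1$ elements has dimension at most $3^rm^{2-2^{1-r}}$.
\end{lemma}
\begin{proof}
This is clear for $r=1$. The bound is superadditive in $m$, so by passing to generalised eigenspaces we may assume that the last generator $a$ is nilpotent. Let $\mathcal A'$ be generated by the others. For $j\geq1$, the $k[a]$-module $a^jk^m$ has at most $m/j$ generators, and for $f\in\mathcal A$ the operator $fa^j$ is determined by the values of $f$ on them. Thus $\dim\mathcal A\leq j\dim\mathcal A'+m^2/j$. Take $j=\lceil m^{2^{1-r}}\rceil$ and use induction.
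\end{proof}

Let $M$ be a twisted Levi subgroup, $A$ a maximal $F$-split torus of $M$, and $K$ the parahoric subgroup of $M(F)$ at a point of the apartment of $A$. Put $A_\varpi=\{\lambda(\varpi):\lambda\in X_*(A)\}$. The Bruhat--Tits decomposition $M(F)=KN_M(A)(F)K$ provides a finite set $D\subset N_M(A)(F)$ with
\begin{equation}\label{cartan}
M(F)=KDA_\varpi K.
\end{equation}
The non-zero weights of $A$ on $\fg$ cut $X_*(A)$ into finitely many closed chambers.

\begin{proposition}\label{bernstein}
Fix $A$, $D$ and an integer $b\geq1$. The dimension of $\Pi^\tau$ is bounded as $\Pi$ runs over the irreducible representations of $G(F)$ over $\Fl$ or $\Ql$, and $\tau=(J,\theta)$ runs over the pairs with the following properties.
\begin{enumerate}
\item[(B1)] There is a set $\Omega$ of at most $b$ elements normalising $\tau$ such that every element intertwining $\tau$ with itself lies in $J\Omega DA_\varpi\Omega J$.
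\item[(B2)] For $\lambda\in X_*(A)$ we have $J=J^+_\lambda J^0_\lambda J^-_\lambda$, and $\theta$ is trivial on $J^\pm_\lambda$. If $\lambda$ and $\mu$ lie in one closed chamber, then $\mu(\varpi)J^+_\lambda\mu(\varpi)^{-1}\subset J_\lambda^+$.
\item[(B3)] For $d\in D$ and $\lambda\in X_*(A)$, the element $d\lambda(\varpi)^b$ conjugates $J^+_\lambda$ into $J$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $e=e_\tau$, and let $a=\lambda(\varpi)$. By (B2) we have $e=e^+e^0e^-$, where the factors are the projectors attached to $J^+_\lambda$, $J^0_\lambda$ and $J^-_\lambda$. Moreover $e^-ae=ae$ and $e^0ae=ae$. Therefore
\begin{equation}\label{mult}
(ege)(eae)=egae\qquad\text{whenever } gJ^+_\lambda g^{-1}\subset\ker\theta.
\end{equation}

Each closed chamber is a finitely generated monoid. Let $\lambda_1,\dots,\lambda_r$ generate one of them, and put $a_i=\lambda_i(\varpi)$. By \eqref{mult} and (B2), the operators $ea_ie$ generate a commutative subalgebra $\mathcal A$ of ${\rm End}(\Pi^\tau)$. Consider $g=da_1^{n_1}\cdots a_r^{n_r}$ with $d\in D$ and all $n_j\geq0$. If $n_i\geq b$, then (B2) and (B3) show that $g$ conjugates $J^+_{\lambda_i}$ into $J\cap U_{d\cdot\lambda_i}(F)\subset\ker\theta$. Hence $ega_ie=(ege)(ea_ie)$. It follows that every such $ege$ lies in $(eg'e)\mathcal A$, for some $g'$ of the same form with all exponents at most $b$.

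Irreducible representations are admissible \cite[II.2.8]{Vig}, so $m=\dim\Pi^\tau$ is finite. By Burnside's theorem, the operators $ege$ with $g\in G(F)$ span ${\rm End}(\Pi^\tau)$. The elements of $\Omega$ commute with $e$. So, by (B1), this space is the sum over all chambers of the spaces $\omega(eg'e)\mathcal A\,\omega'$, with $\omega,\omega'\in\Omega$. Take the same $r$ for all chambers. Lemma \ref{kazhdan} gives $m^2\leq C'm^{2-2^{1-r}}$, with $C'$ and $r$ independent of $\tau$ and $\Pi$. This bounds $m$.
\end{proof}

\section{Uniform bounds, the characteristic zero case}\label{sec_zero}
In this section $F$ is a finite extension of $\mathbb Q_p$. We attach a set of pairs to each torus, prove that it is bounded, and then prove that finitely many tori give an exhaustive set.

\subsection{Pairs attached to semisimple elements}
Fix an $F$-embedding $G\rtimes\Gamma\subset\GL_N$, and put $\langle X,Y\rangle={\rm tr}(XY)$. This form is non-degenerate on the Lie algebra of every reductive subgroup. Fix a character $\psi$ of $F$ which is trivial on $\fo_F$ but not on $\varpi^{-1}\fo_F$. For an $\fo_F$-lattice $L\subset\fg$, put $L^*=\{Y\in\fg:\langle Y,L\rangle\subset\fo_F\}$.

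A \emph{framed torus} is an $F$-torus $T\subset G$, not necessarily maximal, with a basis of $\overline F{}^N$ made of weight vectors for $T$. We write matrices in this basis and put $\|Y\|=\max|Y_{ij}|$. For $X={\rm diag}(x_1,\dots,x_N)\in\ft$, define
$$w_{ij}=\max(1,|x_i-x_j|)^{1/2},\qquad \|\xi\|_X=\max w_{ij}|\xi_{ij}|,\qquad \|Y\|^*_X=\max w_{ij}^{-1}|Y_{ij}|.$$
From $1\leq w_{ik}\leq\max(w_{ij},w_{jk})$ we get
\begin{equation}\label{norms}
\|\xi\eta\|_X\leq\|\xi\|_X\|\eta\|_X,\qquad
\|[\xi,Y]\|^*_X\leq\|\xi\|_X\|Y\|^*_X,\qquad
|\langle X,[\xi,\eta]\rangle|\leq\|\xi\|_X\|\eta\|_X.
\end{equation}
Also $|\langle \xi,Y\rangle|\leq\|\xi\|_X\|Y\|_X^*$.

For $0<\eps\leq|p|^4$, put $\fj_{X,\eps}=\{\xi\in\fg:\|\xi\|_X\leq\eps\}$. The exponential maps it bijectively onto $\{g\in G(F):\|g-1\|_X\leq\eps\}$. Let $\fj\subset\fj_{X,\eps}$ be a lattice with $[\fj,\fj]\subset p^4\fj$; the lattice $\fj_{X,\eps}$ is an example. The standard estimates for the Campbell--Hausdorff series \cite[Chapters 6 and 9]{DDMS} show that $\exp\fj$ is a pro-$p$ group and that $\exp$ preserves Haar measures. They also give $\log(e^\xi e^\eta)-\xi-\eta\in p^{-2}[\fj,\fj]$ for $\xi,\eta\in\fj$. So, by \eqref{norms},
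$$\psi_X(e^\xi)=\psi(\langle X,\xi\rangle)$$
is a character of $\exp\fj$. We set
$$\tau_{X,\eps}=(\exp\fj_{X,\eps},\psi_X),\qquad \cP(T,\eps)=\{\tau_{X,\eps}:X\in\ft\}.$$
If $\|X-X'\|\leq1$, then $\tau_{X,\eps}=\tau_{X',\eps}$. If $\|X-X'\|\leq R$ with $R\geq1$, then $\tau_{X',\eps/R}$ is the restriction of $\tau_{X,\eps}$ to a subgroup.

There is a constant $c\geq1$, depending only on the framed torus, such that
\begin{equation}\label{dual}
\|Y\|^*_X\leq c/\eps\qquad\text{for all } X\in\ft\text{ and } Y\in\fj_{X,\eps}^*.
\end{equation}
To see this, write $\fg=\bigoplus\fg_O$, where $O$ runs over the orbits of ${\rm Gal}(\overline F/F)\times\{\pm1\}$ on the weights of $T$. The summands are orthogonal, and they occupy disjoint sets of matrix positions. As $X$ is $F$-rational, $w_{ij}$ takes a single value $w_O$ on the positions of $\fg_O$. So $\fj_{X,\eps}$ is the sum of the $\|\cdot\|$-balls of radii $\eps/w_O$ in the $\fg_O$. In $\fg_O$, the dual of a ball of radius $t$ lies in the ball of radius $c/t$, which gives \eqref{dual}.

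Finally, suppose that $g$ intertwines $(\exp\fj,\psi_X)$ with $(\exp\fj',\psi_{X'})$. Then $\Ad(g)X-X'$ lies in $(\fj'\cap\Ad(g)\fj)^*=(\fj')^*+\Ad(g)\fj^*$. Therefore
\begin{equation}\label{inter}
\Ad(g)(X+Y)=X'+Y'\qquad\text{for some } Y\in\fj^*,\ Y'\in(\fj')^*.
\end{equation}

\subsection{Boundedness}
Fix a framed torus $T$ and $0<\eps\leq|p|^4$.

\begin{lemma}\label{count}
The number of pairs of $\cP(T,\eps)$ which occur in an irreducible representation is bounded.
\end{lemma}
\begin{proof}
Put $R=c/\eps$. Let $\|Y\|^*_X\leq R$, and let $y_1,\dots,y_N$ be the eigenvalues of $X+Y$. If $t\in\overline F$ satisfies $|t-x_i|>R^2$ for all $i$, then
$$|Y_{ij}|\leq R\max(|t-x_i|,|t-x_j|)^{1/2}<|t-x_i|^{1/2}|t-x_j|^{1/2}.$$
Expanding $\det(t-X-Y)$, we find $\prod_j|t-y_j|=\prod_j|t-x_j|$. Hence each $y_j$ is within $R^2$ of some $x_i$.

Conversely, fix $i$, and take $t$ with $|t-x_i|=\rho>R^2$. Apart from finitely many values of $\rho$, we obtain
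$$\prod_j\max(\rho,|x_i-y_j|)=\prod_j\max(\rho,|x_i-x_j|).$$
The right side is strictly increasing in $\rho$. Taking $\rho$ close to $R^2$, we see that $x_i$ is within $R^2$ of some $y_j$.

Now let $\tau_{X,\eps}$ and $\tau_{X',\eps}$ occur in the same irreducible representation. By \eqref{dual} and \eqref{inter}, each entry of $X'$ is within $R^2$ of an entry of $X$. For fixed $X$, this confines $X'$ to at most $N^N$ balls of radius $R^2$ in $\ft$. Each of them is a union of a fixed number of balls of radius $1$.
\end{proof}

\begin{theorem}\label{bounded0}
The set $\cP(T,\eps)$ is bounded.
\end{theorem}
\begin{proof}
By Lemma \ref{count}, it is enough to exclude sequences $X_n\in\ft$ and irreducible $\Pi_n$ for which the multiplicity of $\tau_{X_n,\eps}$ in $\Pi_n$ tends to infinity. We may pass to subsequences and restrict the pairs to subgroups. All assertions below are for large $n$, and all constants are independent of $n$.

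\emph{Step 1: choice of the pair.} We may assume that each $|x_{n,i}-x_{n,j}|$ either is bounded or tends to infinity. Write $i\sim j$ in the first case, and call the equivalence classes blocks. Let $\chi_i$ be the weight of the $i$-th basis vector. The set of characters $\chi_i\chi_j^{-1}$ with $i\sim j$ is Galois stable, so the identity component $S$ of their common kernel is an $F$-torus. The sequence $X_n$ is bounded modulo ${\rm Lie}(S)$. After decreasing $\eps$, we may therefore replace it by a sequence $Z=Z_n\in{\rm Lie}(S)$. Then $z_i=z_j$ for $i\sim j$, and
$$w=\min_{i\not\sim j}w_{ij}\longrightarrow\infty,$$
with $w=\infty$ if there is one block. The group $M=Z_G(S)$ consists of the block diagonal elements of $G$. We have $\fg=\fm\oplus\fq$, where $\fq$ consists of the elements with zero diagonal blocks. We write $Y_\fq$ for the component of $Y$ in $\fq$.

Choose $A$, $K$, $D$ for $M$ as in \eqref{cartan}. The parahoric group scheme of $K$ contains a split torus with generic fibre $A$. Over a finite extension of $F$, each block spans a representation of $M$, and this contains a lattice stable under the group scheme \cite[I.10.4]{Jan}. So we can choose in each block a new basis of weight vectors for $A$ such that $\|k\|\leq1$ for $k\in K$. This changes the norms $\|\cdot\|_Z$ by a bounded factor. We decrease $\eps$ again, and use the new frame of $S$ from now on.

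Put $R=c/\eps$ and $\eps_0=|p|^4\eps/R$, and define
$$\fj=(\fj_{Z,\eps_0}\cap\fm)\oplus(\fj_{Z,\eps}\cap\fq),\qquad \fu=\{\eta\in\fq:[Z,\eta]\in\fj^*\}.$$
The inequality $w_{ik}\leq\max(w_{ij},w_{jk})$ gives, for $\eta,\eta'\in\fq$ and $Y\in\fg$,
\begin{equation}\label{gain}
\|\eta\eta'\|_Z\leq w^{-1}\|\eta\|_Z\|\eta'\|_Z,\qquad
\|[\eta,Y]_\fq\|^*_Z\leq w^{-1}\|\eta\|_Z\|Y\|^*_Z.
\end{equation}
By \eqref{norms} and \eqref{gain} we have $[\fj,\fj]\subset p^4\fj$. Put $J=\exp\fj$. It suffices to show that the pairs $\tau=(J,\psi_Z)$ satisfy (B1)--(B3) with a fixed $b$.

\emph{Step 2: $K$ and $\exp\fu$ normalise $\tau$.} This is clear for $K$. The map $\ad Z$ is a bijection of $\fq$, and $\|[Z,\eta]\|^*_Z=\|\eta\|_Z$ there. By \eqref{dual}, each $\eta\in\fu$ has $\|\eta\|_Z\leq R$. Thus $\|\eta\|\leq R/w$, so that $e^\eta\in G(F)$ is defined, and $\|e^{\eta}\|_Z\leq R$ by \eqref{gain}. We have $[\eta,\fj]\subset p^4\fj$. On $\fj\cap\fm$ this follows from the choice of $\eps_0$, and on $\fj\cap\fq$ from \eqref{gain}. Hence, for $\xi\in\fj$,
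$$\Ad(e^\eta)\xi=\xi+[\eta,\xi'],\qquad \xi'=\sum_{k\geq0}\frac{\ad(\eta)^k\xi}{(k+1)!}\in\fj.$$
Since $\langle Z,[\eta,\xi']\rangle=\langle[Z,\eta],\xi'\rangle\in\fo_F$, the element $e^\eta$ normalises $\tau$.

\emph{Step 3: intertwining.} For $X,Y\in\fg$ and small $\eta$ we have
\begin{equation}\label{expand}
\Ad(e^\eta)(X+Y)=X+Y-[X,\eta]+\Phi(\eta),\qquad
\Phi(\eta)=\sum_{k\geq1}\ad(\eta)^k\Big(\frac{Y}{k!}-\frac{[X,\eta]}{(k+1)!}\Big).
\end{equation}
Take $X=Z$, $Y\in\fj^*$ and $\eta\in\fu$. Then $\|Y\|^*_Z\leq c/\eps_0$. Since $[\fq,\fm]\subset\fq$, the estimates \eqref{norms} and \eqref{gain} show that $\ad(\eta)\ad(\eta')$ has operator norm at most $w^{-1}\|\eta\|_Z\|\eta'\|_Z$ for $\|\cdot\|^*_Z$. So a product of $k$ such operators gains a factor $w^{-\lfloor k/2\rfloor}$, and it gains $w^{-\lceil k/2\rceil}$ when followed by the projection to $\fq$. The denominators cost at most $|p|^{-k}$. Thus $\|\Phi(\eta)\|^*_Z$ is bounded, and the Lipschitz constant of $\eta\mapsto\Phi(\eta)_\fq$, from $\|\cdot\|_Z$ to $\|\cdot\|_Z^*$, tends to zero.

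Now $\Phi(0)=0$, and $\fj^*$ contains $Y_\fq$ and the unit ball of $\|\cdot\|_Z^*$. Therefore
$$\eta\longmapsto(\ad Z)^{-1}\big(Y_\fq+\Phi(\eta)_\fq\big)$$
is a contraction of $\fu$. At its fixed point, $\Ad(e^\eta)(Z+Y)=Z+Y_0$ with $Y_0\in\fm$ and $\|Y_0\|\leq R'$, for a constant $R'$.

Let $g$ intertwine $\tau$ with itself. By \eqref{inter} and the above, some $h\in\exp(\fu)\,g\exp(\fu)$ conjugates one such element $Z+Y_0$ to another, $Z+Y_0'$. For both of them, the block of $i$ spans the sum of the generalised eigenspaces with eigenvalue within $R'$ of $z_i$. So $h$ is block diagonal. Hence
$$g\in\exp(\fu)\,M(F)\exp(\fu)=\exp(\fu)\,KDA_\varpi K\exp(\fu).$$

\emph{Step 4: the conditions.} Each $\omega\in\exp(\fu)K\cup K\exp(\fu)$ has $\|\omega^{\pm1}\|_Z\leq R$. If two such elements satisfy $\|\omega-\omega'\|_Z\leq\eps_0/R$, then $\omega^{-1}\omega'\in J$. For any ultrametric norm on $M_N(F)$, the ball of radius $R$ is the union of $q^{tN^2}$ balls of radius $|\varpi|^tR$. So these elements lie in a bounded number of cosets of $J$, which proves (B1).

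Since the basis consists of weight vectors for $A$, the lattice $\fj$ is the sum of its intersections with the weight spaces of $A$. Write $\fj=\fj^+\oplus\fj^0\oplus\fj^-$ according to the signs of the weights of $\lambda\in X_*(A)$. The map $\xi^++\xi^0+\xi^-\mapsto\log(e^{\xi^+}e^{\xi^0}e^{\xi^-})$ is the identity plus a contraction for the lattice norm of $\fj$, so it is a bijection of $\fj$. Thus $J=J^+_\lambda J^0_\lambda J^-_\lambda$, with $J^\pm_\lambda=\exp\fj^\pm$. As $A$ fixes $Z$, we have $\langle Z,\fj^\pm\rangle=0$. If $\mu$ lies in a closed chamber with $\lambda$, its weights on $\fj^+$ are non-negative. This proves (B2).

Finally, $\Ad(\lambda(\varpi)^b)\fj^+\subset\varpi^b\fj$, and $\|d^{\pm1}\|_Z=\|d^{\pm1}\|$ is independent of $n$ for $d\in D$. This gives (B3) for a fixed large $b$, and Proposition \ref{bernstein} yields a contradiction.
\end{proof}

\subsection{Exhaustion}
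We use the following form of the orbit method. Let $L$ be a $\mathbb Z_p$-Lie lattice with $[L,L]\subset p^2L$, and let $\chi$ be an irreducible complex character of $\exp L$. \emph{Then $\chi\circ\exp$, restricted to $2L$, is a positive multiple of the sum over one $\exp L$-orbit of characters of the additive group $2L$.} For odd $p$ this is Howe's character formula (\cite{Howe}, \cite[Theorem 2.6]{BS}). For $p=2$, see \cite[Theorem 2.12]{JZ} or \cite[Section 2]{BS}. As $\ell\neq p$, it applies to the Brauer characters of the irreducible $\ell$-modular representations of $\exp L$.

Let $\pi$ be a non-zero $\ell$-modular representation of $G(F)$, and let $L\subset\fg$ be such an $\fo_F$-lattice on which $\exp$ converges. Let $\Sigma_L(\pi)$ be the set of $Y\in\fg$ such that $\psi(\langle Y,\cdot\rangle)$ occurs in $\chi\circ\exp|_{2L}$, for some irreducible constituent $\chi$ of $\pi|_{\exp L}$. All coefficients are non-negative, so nothing cancels on restriction. Hence $\Sigma_{L'}(\pi)=\Sigma_L(\pi)+(2L')^*$ for such lattices $L'\subset L$.

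Fix $L=\fg\cap p^4M_N(\fo_F)$ and put $\Sigma(\pi)=\Sigma_L(\pi)$. This set is non-empty and stable under $\Ad(\exp L)$. For $g\in G(F)$ we have
\begin{equation}\label{coarse}
\Ad(g)\Sigma(\pi)=\Sigma_{\Ad(g)L}(\pi)\subset\Sigma(\pi)+\big(2L\cap2\Ad(g)L\big)^*,
\end{equation}
and the last lattice does not depend on $\pi$.

There are finitely many $G(F)$-conjugacy classes of maximal $F$-tori. Let $T_1,\dots,T_s$ represent them, and frame them in any way.

\begin{lemma}\label{near}
The distance from $\Sigma(\pi)$ to $\ft_1\cup\dots\cup\ft_s$ is bounded independently of $\pi$.
\end{lemma}
\begin{proof}
Suppose that the distance tends to infinity for $\Sigma_n=\Sigma(\pi_n)$. We pass freely to subsequences. Call a sequence $X_n\in\fg$ \emph{close} if the distance from $X_n$ to $\Sigma_n$ is bounded. By \eqref{coarse}, closeness is preserved by $\Ad(g)$ for fixed $g\in G(F)$. It is also preserved by $\Ad(g_n)$ when $g_n\to1$.

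For each twisted Levi subgroup $M$, choose a frame for its connected centre; this gives a norm $\|\cdot\|$. Write $\fg=\fz\oplus\fm'\oplus\fq$, where $\fz$ is the centre of $\fm$, $\fm'=[\fm,\fm]$ and $\fq=\fm^\perp$. For $Z\in\fz$, let $\gamma(Z)$ be the least absolute value of an eigenvalue of $\ad Z$ on $\fq$, with $\gamma=\infty$ if $M=G$. Then $\|[Z,\eta]\|\geq\gamma(Z)\|\eta\|$ for $\eta\in\fq$. Say that $M$ is \emph{reached} if, along a subsequence, there is a close sequence
\begin{equation}\label{reach}
Z_n+Y_n,\qquad Z_n\in\fz,\quad Y_n\in\fm',\quad\gamma(Z_n)\to\infty,\quad\|Y_n\|<\gamma(Z_n).
\end{equation}
For large $n$, a bounded perturbation inside $\fm$ preserves these conditions and the value of $\gamma(Z_n)$.

We claim that a sequence \eqref{reach} stays at bounded distance from $\Sigma_n\cap\fm$. Put $X=Z_n+Y_n$, and choose $Y$ with $X+Y\in\Sigma_n$ and $\|Y\|\leq R$, where $R$ is constant. For $\eta\in\fq$ we have $\|[X,\eta]\|\geq\gamma(Z_n)\|\eta\|$. Give $\fq$ the norm $\|[X,\eta]\|$, and consider the ball of radius $R$. On it $\|\eta\|\leq R/\gamma(Z_n)$, so the Lipschitz constant of the map $\Phi$ in \eqref{expand} tends to zero. By the contraction principle, $[X,\eta]=Y_\fq+\Phi(\eta)_\fq$ has a solution in this ball. For large $n$ we have $\eta\in L$, so $\Ad(e^\eta)(X+Y)$ lies in $\Sigma_n\cap\fm$. It is within $R$ of $X$, which proves the claim.

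The group $G$ is reached. Let $M$ be reached and of minimal dimension. By the claim we may take $Z_n+Y_n\in\Sigma_n$. We may also assume that $\max(1,\|Y_n\|)$ is minimal among the elements of $\Sigma_n\cap\fm$ with the same value of $\gamma$; the minimum exists because the norm is discrete. If $Y_n$ had a bounded subsequence, $Z_n$ would be close along it. This is impossible, since $\fz$ is conjugate into some $\ft_j$. So we may assume
$$t_n^{-1}Y_n\longrightarrow Y_\infty\neq0,\qquad t_n\in F^\times,\quad|t_n|\to\infty.$$
Let $Y_\infty=Y_{\rm s}+Y_{\rm nil}$ be the Jordan decomposition in $\fm'$. The group $M_1=Z_M(Y_{\rm s})$ is a twisted Levi subgroup, and $Y_{\rm nil}\in\fm_1'$. By the Jacobson--Morozov theorem, $Y_{\rm nil}$ has arbitrarily small $M_1(F)$-conjugates.

Suppose that $Y_{\rm s}=0$. Choose $g\in M(F)$ with $\|\Ad(g)Y_\infty\|<\|Y_\infty\|$. Then $Z_n+\Ad(g)Y_n$ is a close sequence of the form \eqref{reach}, and $\|\Ad(g)Y_n\|<\|Y_n\|$. The claim gives an element of $\Sigma_n\cap\fm$ at bounded distance from it. Since $\|Y_n\|\to\infty$, this contradicts the minimality of $\|Y_n\|$.

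Suppose that $Y_{\rm s}\neq0$, so that $M_1\neq M$. We use the index $1$ for the objects attached to $M_1$. Consider the eigenvalues of $\ad(Z_n+t_nY_{\rm s})$ on $\fq_1=(\fm\cap\fq_1)\oplus\fq$. On the first summand they are $t_n$ times fixed non-zero numbers. On the second, the eigenvalues of $\ad(t_nY_{\rm s})$ have absolute value at most $|t_n|\|Y_\infty\|=\|Y_n\|<\gamma(Z_n)$. Thus
$$\gamma_1(Z_n+t_nY_{\rm s})\geq\delta|t_n|$$
for a constant $\delta>0$. Choose $g\in M_1(F)$ with $\|\Ad(g)Y_{\rm nil}\|_1<\delta$. The operator $\ad(\Ad(g)Y_\infty)$ is invertible on $\fm/\fm_1$, so the conjugation map $M(F)\times\fm_1\to\fm$ is a submersion at $(1,\Ad(g)Y_\infty)$. Hence there are $g_n\to1$ in $M(F)$ with
$$\Ad(g_ng)(Z_n+Y_n)=Z_n+t_n\big(Y_{\rm s}+\Ad(g)Y_{\rm nil}+o(1)\big)\in\fm_1.$$
This sequence is close and satisfies \eqref{reach} for $M_1$. So $M_1$ is reached, contrary to the choice of $M$.
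\end{proof}

\begin{theorem}\label{exhaust0}
For small $\eps$, the set $\bigcup_j\cP(T_j,\eps)$ is exhaustive.
\end{theorem}
\begin{proof}
By Lemma \ref{near} there is a compact set $B\subset\fg$ such that every $\Sigma(\pi)$ meets $X+B$ for some $X\in\bigcup_j\ft_j$. Choose $\eps$ so that $\fj_{0,\eps}\subset2L$ and $B\subset\fj_{0,\eps}^*$ for each $T_j$. Since $\fj_{X,\eps}\subset\fj_{0,\eps}$, there is a constituent $\chi$ of $\pi|_{\exp L}$ with
$$\int_{\fj_{X,\eps}}\chi(e^\xi)\,\psi(-\langle X,\xi\rangle)\,d\xi>0.$$
Up to a positive factor, this integral is the multiplicity of $\tau_{X,\eps}$ in $\chi$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{pairs} in characteristic zero}
Theorem \ref{pairs} follows from Theorems \ref{bounded0} and \ref{exhaust0}.

For Theorem \ref{main}, let $T_1,\dots,T_s$ represent the conjugacy classes of maximal $F$-tori of $H$. The element $\sigma\in\GL_N(F)$ is semisimple and commutes with $T_j$. So we can frame $T_j$ by a basis in which $\sigma$ is diagonal, with roots of unity as entries. Then $\sigma$ fixes each $X\in\ft_j$ and preserves $\|\cdot\|_X$. Since $\fg^\sigma$ is the Lie algebra of $H$, the pair $\tau_{X,\eps}$ for $G$ is $\sigma$-stable, and $(\tau_{X,\eps})_H$ is the pair $\tau_{X,\eps}$ for $H$. Choose $\eps$ by Theorem \ref{exhaust0} applied to $H$. The set $\bigcup_j\cP(T_j,\eps)$ of pairs in $G(F)$ is bounded by Theorem \ref{bounded0}, and Proposition \ref{reduction} applies. \qed

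\section{Tame groups in positive characteristic}\label{sec_tame}
In this section $F$ has characteristic $p$ and $G$ is tame. Both theorems are immediate for tori, so we may assume that $p$ is odd. We apply Section \ref{sec_tate} to the pairs underlying Yu's construction. For related work, see Dat and Fintzen \cite{DF} on block decompositions of tame groups, and Bourgeois and Nevins \cite{BN} on lifting characters of this kind from fixed-point subgroups.

\subsection{Yu's pairs}
Since $p$ is prime to the order of the Weyl group $W$, all maximal $F$-tori of $G$ split over tame extensions, and they form finitely many conjugacy classes. Twisted Levi subgroups are tame. So is $H$: the centraliser in $G$ of a maximal torus of $H$ is a maximal torus \cite[Proposition 12.8.1]{KP}, and hence the Weyl group of $H$ embeds in $W$. We write $\cB$ for extended buildings over $F$. The groups $G_{x,r}$ and $(G',G)_{x,(r,s)}$ are the subgroups of $G(F)$ defined in \cite[\S\S1--2]{Yu}.

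A \emph{generic datum} consists of twisted Levi subgroups $G^0\subsetneq\dots\subsetneq G^d=G$, a point $x\in\cB(G^0)$, numbers $0=r_{-1}<r_0<\dots<r_{d-1}$, and characters $\phi_i$ of $G^i(F)$. For $i<d$ the character $\phi_i$ is $G^{i+1}$-generic of depth $r_i$, and $\phi_d$ is trivial or of depth greater than $r_{d-1}$. Put $s_i=r_i/2$ and
$$J=G^0_{x,0+}G^1_{x,s_0+}\cdots G^d_{x,s_{d-1}+},\qquad \widetilde J=G^0_{x,0}G^1_{x,s_0}\cdots G^d_{x,s_{d-1}}.$$
For $i<d$, let $\hat\phi_i$ be the character of $G^i_{x,0}G_{x,s_i+}$ which equals $\phi_i$ on $G^i_{x,0}$ and is trivial on $(G^i,G)_{x,(r_i+,s_i+)}$. Put $\hat\phi_d=\phi_d$ and $\hat\phi=\prod_i\hat\phi_i|_J$. We use the following known facts. None of them requires $Z(G^0)/Z(G)$ to be anisotropic; see \cite{KY}.
\begin{enumerate}
\item[(Y1)] The group $\widetilde J$ normalises $(J,\hat\phi)$, and the elements intertwining this pair with itself lie in $\widetilde JG^0(F)\widetilde J$. If $d>0$, the elements intertwining the restriction of $\hat\phi_{d-1}$ to $(G^{d-1},G)_{x,(r_{d-1},s_{d-1}+)}$ with itself lie in $G_{x,s_{d-1}}G^{d-1}(F)G_{x,s_{d-1}}$ \cite[\S4 and Theorem 9.4]{Yu}.
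\item[(Y2)] Every character of $G(F)$ is trivial on $G_{\rm der}(F)\cap G_{x,0+}$. For a maximal torus $T$ and $r\geq0$, the map $T(F)_{r+}\to(G/G_{\rm der})(F)_{r+}$ is onto \cite[\S\S3.1, 3.5]{Kal}.
\item[(Y3)] Let $T$ be a maximal $F$-torus, $x\in\cB(T)$, and $\theta$ a character of $T(F)_{0+}$. There is a generic datum with $T\subset G^0$ and $\theta=\prod_i\phi_i|_{T(F)_{0+}}$ \cite[Proposition 3.6.7]{Kal}.
\item[(Y4)] Every irreducible cuspidal $\ell$-modular representation contains the pair $(J,\hat\phi)$ of a generic datum for which $Z(G^0)/Z(G)$ is anisotropic and $x$ maps to a vertex of $\cB(G^0_{\rm der})$ \cite[Theorem 4.1]{Fin}.
\end{enumerate}

Take $(T,x,\theta)$ and any datum as in (Y3). Let $E/F$ be a finite tame Galois extension which splits $T$. For a root $\alpha$, let $r_\alpha$ be the least $r\geq0$ such that $\theta\circ N_{E/F}\circ\alpha^\vee$ is trivial on $E^\times_{r+}$. By genericity and (Y2), $r_\alpha=0$ for the roots of $G^0$, and $r_\alpha=r_i$ for the roots of $G^{i+1}$ outside $G^i$. So $\theta$ determines the $G^i$ and the $r_i$. Moreover $J=J_E\cap G(F)$, where
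\begin{equation}\label{JE}
J_E=\big\langle T(E)_{0+},\ U_\alpha(E)_{x,(r_\alpha/2)+}\text{ for all roots }\alpha\big\rangle.
\end{equation}
Put $R^0=G^0_{\rm der}(F)\cap G^0_{x,0+}$, and $R^i=G^i_{\rm der}(F)\cap(G^{i-1},G^i)_{x,(r_{i-1}+,s_{i-1}+)}$ for $i\geq1$.

\begin{lemma}\label{canonical}
The character $\hat\phi$ is the unique character of $J$ which extends $\theta$ and is trivial on all the $R^i$.
\end{lemma}
\begin{proof}
The group $J$ is generated by $G^0_{x,0+}$ and the groups $(G^{i-1},G^i)_{x,(r_{i-1}+,s_{i-1}+)}$. The $i$-th of these maps into $(G^i/G^i_{\rm der})(F)_{r_{i-1}+}$, so by (Y2) it equals $T(F)_{r_{i-1}+}R^i$. This gives uniqueness. The character $\hat\phi_j$ is trivial on $R^i$, by (Y2) if $j\geq i$ and by its definition if $j<i$.
\end{proof}

So $(J,\hat\phi)$ depends only on $(T,x,\theta)$, and we denote it by $\tau^G(T,x,\theta)$. Twisting $\theta$ by a character of $G(F)$ twists $\hat\phi$ by the same character. For a twisted Levi subgroup $M\supset T$, the restriction of the pair to $J\cap M(F)$ is $\tau^M(T,x,\theta)$, because each group $R^i$ for $M$ lies in one for $G$.

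The groups $J$ and $R^i$ depend only on $x$, the $G^i$ and the $r_i$. So they can be described by root groups for any maximal $F$-torus $T'\subset G^0$ with $x\in\cB(T')$. The product decompositions of these groups descend to $F$ (\cite[\S2]{Yu}, \cite[\S4]{KY}). For an $F$-rational cocharacter $\lambda$ of $T'$, they show that $J^\pm_\lambda$ is generated by its intersections with the $R^i$, and that
\begin{equation}\label{iwahori}
J=J^+_\lambda J^0_\lambda J^-_\lambda,\qquad\hat\phi|_{J^\pm_\lambda}=1.
\end{equation}

\subsection{Boundedness and exhaustion}
Let $\cP(T,x)$ be the set of the pairs $\tau^G(T,x,\theta)$ as $\theta$ varies.

\begin{proposition}\label{boundedp}
The set $\cP(T,x)$ is bounded.
\end{proposition}
\begin{proof}
We first bound the multiplicity of a single pair. There are finitely many possibilities for $G^0\supset T$, so fix one. Let $A$ be a maximal split torus of $G^0$ whose apartment contains $x$, and take $K=G^0_{x,0}$ in \eqref{cartan}. The index $[\widetilde J:J]$ is bounded, so (Y1) gives (B1). Use the description \eqref{JE} for a torus $T'\supset A$. Together with \eqref{iwahori} it gives (B2). For $g\in D$, the group $g^{-1}Jg$ is defined like $J$, with $x$ replaced by the point $g^{-1}x$ of the same apartment. So (B3) holds as soon as $b\geq|\alpha(x-g^{-1}x)|$ for all roots $\alpha$ and all $g\in D$. Thus Proposition \ref{bernstein} applies.

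It remains to bound the size of a set $\Theta$ of characters whose pairs intertwine with one another. We use induction on $\dim G$. After twisting, some $\theta_0\in\Theta$ has $\phi_d=1$.

Let $\theta\in\Theta$, and let $r$ be the larger of the depths of $\theta$ and $\theta_0$. Assume that $r>0$. Both pairs restrict to characters of $G_{x,r}/G_{x,r+}$. These are given by the elements $X,X_0\in\ft^*_{-r}$ which represent $\theta,\theta_0$ on $T(F)_r$. Here $*$ denotes the linear dual, and $\ft^*\subset\fg^*$ is the zero weight space. Since the characters intertwine, the cosets $X+\fg^*_{x,(-r)+}$ and $X_0+\fg^*_{x,(-r)+}$ contain conjugate elements \cite[\S7]{MP}.

A pinning over $E$ gives a split model of $(G,T)$ over $\mathbb F_p$. Let $f$ be a homogeneous invariant polynomial of degree $m$ on $\fg^*$, defined over $\mathbb F_p$. Its monomials have weight zero for $T$. So $f$ is constant on each of the two cosets, modulo elements of valuation greater than $-mr$. Such polynomials separate the $W$-orbits in $\ft^*(\overline{\mathbb F}_p)$, because the orbit of a $T$-fixed point is closed and meets $\ft^*$ in a single $W$-orbit. Hence the images $\overline X,\overline X_0$ in $\ft^*(E)_{-r}/\ft^*(E)_{(-r)+}$ are $W$-conjugate.

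In particular, all members of $\Theta$ have the same depth $r$. If $r=0$, then $|\Theta|=1$. Otherwise $\overline X$ takes at most $|W|$ values. Consider the members with a given value. For each of them, $r_\alpha=r$ exactly when $\overline X$ is non-zero on $d\alpha^\vee(1)$. This happens for some $\alpha$, since it does for $\theta_0$. So they all have $\phi_d=1$, the same proper subgroup $M=G^{d-1}$, and the same restriction of $\hat\phi$ to $(M,G)_{x,(r,(r/2)+)}$, namely that of $\hat\phi_{d-1}$. The group $G_{x,r/2}$ normalises all these pairs. By (Y1), any two of them are therefore intertwined by an element of $M(F)$. That element also intertwines the corresponding pairs $\tau^M(T,x,\theta)$, and the induction hypothesis for $M$ finishes the proof.
\end{proof}

\begin{proposition}\label{exhaustp}
A finite union of sets $\cP(T,x)$ is exhaustive.
\end{proposition}
\begin{proof}
Let $\pi$ be irreducible. There is a parabolic subgroup $MU$ such that the Jacquet module $\pi_{U(F)}$ has an irreducible cuspidal quotient. Apply (Y4) to this representation of $M(F)$. The resulting pair depends on $x$ only through a vertex of $\cB(M^0_{\rm der})$. Up to conjugacy, there are finitely many choices of $M$, $M^0$ and this vertex. For each of them fix a lift $x$ and a maximal $F$-torus $T\subset M^0$ with $x\in\cB(T)$. We may then assume that $\pi_{U(F)}$ contains some $\tau^M(T,x,\theta)$.

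Put $\tau=\tau^G(T,x,\theta)=(J,\hat\phi)$. Choose a central cocharacter $\lambda$ of $M$ with $U=U_\lambda$. Let $v\in\pi$ transform by $\hat\phi$ under $J^0_\lambda$ and have non-zero image in $\pi_{U(F)}$. For large $n$, the vector $v'=\lambda(\varpi)^nv$ is fixed by $J^-_\lambda$. By \eqref{iwahori}, the vectors $e_\tau v'$ and $v'$ have the same non-zero image in $\pi_{U(F)}$. Hence $\pi^\tau\neq0$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{pairs} for tame groups}
The last two propositions give Theorem \ref{pairs}. We apply Proposition \ref{exhaustp} to $H$ and Proposition \ref{boundedp} to $G$. By Proposition \ref{reduction}, it remains to show that each $\tau^H(S,x,\theta)$ equals $\tau_H$ for a $\sigma$-stable $\tau\in\cP(T,x)$, where $T=Z_G(S)$.

Let $E$ split $T$. We identify $\cB(H)$ with $\cB(G)^\sigma$. Then $x\in\cB(T)$, and $G(E)_{x,r+}^\sigma=H(E)_{x,r+}$ for $r\geq0$ (\cite{PY}, \cite[\S\S12.7--12.8]{KP}). Since $\ell\neq p$, we have $T(E)_{0+}^\sigma=S(E)_{0+}$. The formula
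$$\theta_G(t)=\theta\big(t\,\sigma(t)\cdots\sigma^{\ell-1}(t)\big)^{1/\ell},$$
with the root taken among $p$-power roots of unity, defines a $\sigma$-invariant extension of $\theta$ to $T(F)_{0+}$. By Lemma \ref{canonical}, $\sigma$ preserves $\tau=\tau^G(T,x,\theta_G)$.

Group the roots of $T$ according to the ray spanned by their restriction to $S$. By \cite[\S8]{St}, each class is a $\Gamma$-orbit or, when $\ell=2$, a set $\{\alpha,\sigma\alpha,\alpha+\sigma\alpha\}$. The fixed points in the unipotent group of a class are trivial or form a root group $U_\beta$ of $H$, and every root group of $H$ arises in this way. The cocharacters $\sum_j\sigma^j\alpha^\vee$, for $\alpha$ in a class, differ from one another and from $\beta^\vee$ by powers of $\ell$. Hence $r_\alpha$ is constant on each class, and it equals the number $r_\beta$ attached to $(H,S,\theta)$.

A regular cocharacter of $S$ defines a $\sigma$-stable set of positive roots. In a corresponding order, each element of the group \eqref{JE} is uniquely a product of an element of $T(E)_{0+}$ and one factor for each class. Taking fixed points, we see that $J_E^\sigma$ is the group \eqref{JE} for $(H,S,x,\theta)$. Moreover, each group $R^i$ for $H$ lies in one for $G$. By Lemma \ref{canonical}, $\tau_H=\tau^H(S,x,\theta)$. \qed

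\section{An explicit bound for \texorpdfstring{$\GL_n$}{GL(n)}}\label{sec_gln}
Here $F$ is arbitrary. For base change of $\GL_n$, degenerate Whittaker models can take the place of the pairs.

\begin{proposition}
Let $E/F$ be cyclic of degree $\ell$, with Galois group $\Gamma$. For every finite length $\ell$-modular representation $\Pi$ of $\GL_n(E)\rtimes\Gamma$,
$$\len_{\GL_n(F)}\Tate^i(\Gamma,\Pi)\leq n^n\len_{\GL_n(E)}\Pi.$$
\end{proposition}
\begin{proof}
Let $U$ be the group of upper unitriangular matrices, and let $\psi$ be a non-trivial character of $F$. For $I\subset\{1,\dots,n-1\}$, define a $\Gamma$-invariant character of $U(E)$ by $\psi_I(u)=\psi({\rm Tr}_{E/F}\sum_{j\in I}u_{j,j+1})$. Irreducible cuspidal representations of general linear groups have a one-dimensional space of Whittaker functionals \cite[III.1]{Vig}. Hence every irreducible representation $\pi$ of $\GL_n(F)$ has $\pi_{U(F),\psi_I}\neq0$ for some $I$. By \cite[Theorem 3.3.2]{DNa}, $\Tate^i(\Pi)_{U(F),\psi_I}$ embeds in $\Tate^i(\Pi_{U(E),\psi_I})$. So the length in question is at most $\sum_I\dim\Pi_{U(E),\psi_I}$.

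This sum is additive in $\Pi$. An irreducible representation embeds in a product $\rho_1\times\dots\times\rho_r$ of $r\leq n$ irreducible cuspidal representations. For this product, the Leibniz rule for derivatives \cite[III.1]{Vig} shows that the sum is the number of ordered partitions of the set $\{1,\dots,r\}$. That number is at most $n^n$.
\end{proof}

\begin{remark}
The constant in Theorem \ref{main} must depend on $G$. Let $G=\GL_n$ with $n\geq2$, and assume that $\ell\mid q-1$ and $\ell\geq n$. Let $\sigma$ be conjugation by a diagonal matrix $t$ whose entries are distinct $\ell$-th roots of unity, so that $H$ is the diagonal torus. Let $\Pi$ be an irreducible principal series representation, with $\sigma$ acting by $\Pi(t)$. There are $n!$ fixed flags. By \cite[Proposition 3.3]{TV}, $\Tate^i(\Gamma,\Pi)$ has dimension $n!$, and hence length $n!$.
\end{remark}

\end{document}
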